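\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\FFbar}{\overline{\mathbb{F}}}

\begin{document}

\title[A short proof for low-degree planar polynomials]{A short proof of the classification of low-degree planar polynomials in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Planar functions on finite fields are a source of finite projective planes and relative difference sets. For even $q$, Bartoli and Schmidt proved that a polynomial of degree at most $q^{1/4}$ is planar on $\FF_q$ only if each of its nonconstant monomials has degree a power of two. We give a short proof of this theorem, with the same degree bound. The resolution of a singular point in the original proof is replaced by the observation that certain roots of a polynomial over a Laurent series field form a group to first order. The absolutely irreducible factor needed for the Hasse-Weil bound then comes from the fact that an injective map from a finite set to itself is surjective.
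\end{abstract}

\maketitle

\section{Introduction and Results}

Planar functions go back to Dembowski and Ostrom~\cite{DemOst1968}, who used them to build projective planes. For an odd prime power $q$, they are the functions $f:\FF_q\to\FF_q$ for which all the difference maps $y\mapsto f(y+a)-f(y)$ with $a\ne0$ are bijective. In characteristic two these maps are never bijective, and the appropriate notion was found by Zhou~\cite{Zho2013}: for even $q$, one calls $f$ \emph{planar} on $\FF_q$ if
\begin{equation}
y\mapsto f(y+a)+f(y)+ay   \label{eqn:def_planar}
\end{equation}
permutes $\FF_q$ for every nonzero $a\in\FF_q$. Such functions again yield projective planes, relative difference sets, and codes~\cite{Zho2013,SchZho2014}; see~\cite{Pot2016} for a survey.

Throughout this paper, $q$ is a power of two. By a \emph{$2$-polynomial} we mean a polynomial of the form $c+\sum_ic_iX^{2^i}$. (The constant $c$ is left implicit in~\cite{BarSch2019}. It has no effect on~\eqref{eqn:def_planar}.) For a $2$-polynomial, the map~\eqref{eqn:def_planar} is $y\mapsto ay$ plus a constant, so $2$-polynomials are planar. Our purpose is to give a short proof of the following converse, due to Bartoli and Schmidt~\cite{BarSch2019}.

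\begin{theorem}
\label{thm:planar}
Every polynomial in $\FF_q[X]$ that is planar on $\FF_q$ and has degree at most $q^{1/4}$ is a $2$-polynomial.
\end{theorem}

A polynomial over $\FF_q$ is \emph{exceptional planar} if it is planar on infinitely many finite extensions of $\FF_q$. Applying the theorem to a large enough extension gives the following consequence, also from~\cite{BarSch2019}.

\begin{corollary}
\label{cor:planar}
The exceptional planar polynomials over $\FF_q$ are exactly the $2$-polynomials.
\end{corollary}

Before~\cite{BarSch2019}, Schmidt and Zhou~\cite{SchZho2014} had proved Corollary~\ref{cor:planar} for monomials of odd degree, and M\"uller and Zieve~\cite{MulZie2015} had proved Theorem~\ref{thm:planar} for all monomials. Caullery, Schmidt, and Zhou~\cite{CauSchZho2016} had shown that the degree of a nonconstant exceptional planar polynomial is $1$, $2$, or a multiple of $4$. Some bound on the degree is necessary in Theorem~\ref{thm:planar}, as the examples in~\cite{SchZho2014,SchZie2014} show.

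All of these classification results follow a method introduced for almost perfect nonlinear functions by Janwa and Wilson~\cite{JanWil1993} and extended by Aubry, McGuire, and Rodier~\cite{AubMcGRod2010}. One attaches to $f$ a variety that has few rational points if $f$ is planar, and the work lies in finding an absolutely irreducible component defined over $\FF_q$. We follow this method too, and our curve is essentially that of~\cite{MulZie2015} and~\cite{BarSch2019}. In~\cite{BarSch2019}, which contains the only earlier proof of Theorem~\ref{thm:planar} that we know, the component is found by applying several sequences of quadratic transformations at a singular point, while following the individual monomials by means of Lucas's theorem.

The new part of our proof is the way in which the component is found. We regard the equation of the curve as a polynomial in one variable over a Laurent series field and show that a Frobenius automorphism fixes one of its nonzero roots. This needs no transformations of the curve and no case distinctions on the exponents of $f$. Apart from the Hasse-Weil bound, we use only basic facts about absolute values. Playing injectivity against surjectivity for a Frobenius element of a decomposition group is a familiar idea in the theory of exceptional covers; see in particular Lenstra's argument in~\cite[Section~4]{GurTucZie2007}. We borrow that point of view, but no result of that theory.

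\section{Proof strategy}

Let $f\in\FF_q[X]$ be a polynomial that is not a $2$-polynomial, and put
\[
F(X,Y)=f(X+Y)+f(X)+f(Y)+f(0)+XY.
\]
If $F(a,b)=0$ for nonzero $a,b\in\FF_q$, then the map~\eqref{eqn:def_planar} takes the same value at $b$ and at $0$, so $f$ is not planar. The polynomial $(X+Y)^i+X^i+Y^i$ is nonzero whenever $i\ge 3$ is not a power of two. Hence
\begin{equation}
3\le\deg F\le\deg f.   \label{eqn:deg_F}
\end{equation}
This is the only use we make of the assumption on $f$.

We need the Hasse-Weil bound in the following form, which allows singular curves (see~\cite[Corollary~2(b)]{LeeYeo1994}, and~\cite[Section~2]{MulZie2015} for this formulation).

\begin{lemma}
\label{lem:Hasse_Weil}
An absolutely irreducible polynomial in $\FF_q[X,Y]$ of degree $e$ has at least $q+1-(e-1)(e-2)q^{1/2}-e$ zeros in $\FF_q^2$.
\end{lemma}

Let $K=\FF_q((x^{-1}))$ be the field of Laurent series in $x^{-1}$, with its usual non-archimedean absolute value. Thus $|x|>1$ and $|h(x)|=|x|^{\deg h}$ for nonzero $h\in\FF_q[X]$. Let $\Omega$ be an algebraic closure of $K$, and let $\FFbar_q$ be the algebraic closure of $\FF_q$ in $\Omega$. Since $K$ is complete, the absolute value extends uniquely to $\Omega$ (see~\cite[Theorem~II.4.8]{Neu1999}).

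Raising the coefficients of a Laurent series to the $q$-th power defines an automorphism of the compositum $K\FFbar_q$. Fix an extension $\sigma$ of this automorphism to $\Omega$. Then $\sigma$ is the identity on $K$ and acts on $\FFbar_q$ by $c\mapsto c^q$. It preserves the absolute value, by the uniqueness just mentioned. Put
\[
G(Y)=F(x,Y)\in K[Y].
\]
This is a nonzero polynomial with $G(0)=0$, and $\sigma$ permutes its roots in $\Omega$. The next proposition reduces Theorem~\ref{thm:planar} to finding a second fixed root.

\begin{proposition}
\label{pro:main_tool}
If $\deg f\le q^{1/4}$ and $\sigma$ fixes a nonzero root of $G$, then $f$ is not planar on $\FF_q$.
\end{proposition}

\begin{proof}
Let $\beta$ be such a root. Choose an irreducible factor $H$ of $F$ in $\FFbar_q[X,Y]$ with $H(x,\beta)=0$, scaled so that one of its coefficients is $1$. The polynomial $H^\sigma$, obtained by applying $\sigma$ to the coefficients, also vanishes at $(x,\beta)$. If $H^\sigma\ne H$, then $H$ and $H^\sigma$ are coprime, so the ideal they generate contains a nonzero element of $\FFbar_q[X]$. This is impossible because $x$ is transcendental over $\FFbar_q$. Therefore $H\in\FF_q[X,Y]$.

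Let $e$ be the degree of $H$. Since $x\beta\ne0$, the polynomial $H$ is neither $X$ nor $Y$, and so it has at most $2e$ zeros on the coordinate axes. By~\eqref{eqn:deg_F} we have $q^{1/2}\ge e^2$ and $q^{1/2}\ge 9$. By Lemma~\ref{lem:Hasse_Weil}, the number of zeros $(a,b)\in\FF_q^2$ of $H$ with $ab\ne0$ is therefore at least
\[
q+1-(e-1)(e-2)q^{1/2}-3e\ge (3e-2)q^{1/2}+1-3e>0.
\]
These are zeros of $F$, so $f$ is not planar.
\end{proof}

To motivate what follows, suppose for a moment that $G$ is additive, as happens when every exponent in $f$ is a sum of at most two powers of two. The roots of $G$ of absolute value less than $|x|$ then form a finite group $W$. We shall see that $G$ also has a root $\beta$ with $|\beta-x|<|x|$. The homomorphism $\sigma-1$ maps the group $W\cup(\beta+W)$ into the smaller group $W$, so its kernel contains a nonzero root. For general $f$ the roots do not form a group, but we shall show that their leading terms behave well enough for a similar argument.

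\section{Proof of Theorem~\ref{thm:planar}}

We keep the notation of the previous section. For nonzero $z\in\Omega$, write $\alpha\sim z$ if $|\alpha-z|<|z|$. This is an equivalence relation on the nonzero elements of $\Omega$, which one may read as ``$\alpha$ and $z$ have the same leading term''. It implies $|\alpha|=|z|$. For $P=\sum_ja_jY^j$ in $\Omega[Y]$, put
\[
\|P\|_z=\max_j|a_jz^j|,
\]
so that $|P(z)|\le\|P\|_z$. We begin with a standard fact, a form of the Newton polygon method.

\begin{lemma}
\label{lem:Newton}
Let $P\in\Omega[Y]$ and $z\in\Omega$ be nonzero. Then $P$ has a root $\alpha\sim z$ if and only if $|P(z)|<\|P\|_z$.
\end{lemma}

\begin{proof}
Both $|P(z)|$ and $\|P\|_z$ are multiplicative in $P$, the latter by Gauss's lemma applied to $P(zY)$. So it suffices to consider $P=Y-\alpha$. In this case the inequality reads $|z-\alpha|<\max(|z|,|\alpha|)$, which is equivalent to $\alpha\sim z$.
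\end{proof}

\begin{lemma}
\label{lem:root_near_x}
The polynomial $G$ has a root $\beta\sim x$.
\end{lemma}

\begin{proof}
We have $G(x)=F(x,x)=x^2$, whereas $\|G\|_x=|x|^{\deg F}\ge|x|^3$ by~\eqref{eqn:deg_F}. Now apply Lemma~\ref{lem:Newton}.
\end{proof}

The next lemma is the key step. It says that translation by a root close to $0$ or to $x$ does not change the set of leading terms of the roots of $G$.

\begin{lemma}
\label{lem:translation}
Let $\beta$ be a root of $G$ with $|\beta|<|x|$ or $\beta\sim x$, and let $z\in\Omega$ be nonzero. Then $G(\beta+Y)$ has a root $\sim z$ if and only if $G(Y)$ has a root $\sim z$.
\end{lemma}

\begin{proof}
Define $D_j\in\FF_q[X]$ by
\[
f(X+Y)+f(X)+XY=\sum_jD_j(X)Y^j.
\]
One of $\beta$ and $x+\beta$ has absolute value less than $|x|$. Call it $\epsilon$; in characteristic two the other one is $x+\epsilon$. Since $G(\beta)=0$, we have
\begin{align*}
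G(\beta+Y)&=G(\beta+Y)+G(\beta)\\
&=f(x+\beta+Y)+f(x+\beta)+f(\beta+Y)+f(\beta)+xY\\
&=\sum_j\big(D_j(x+\epsilon)+D_j(\epsilon)\big)Y^j.
\end{align*}
In particular, the coefficient of $Y^j$ in $G(Y)$ is $D_j(x)+D_j(0)$.

If $D_j$ is constant, then $Y^j$ occurs in neither $G(Y)$ nor $G(\beta+Y)$. If $D_j$ has degree $n\ge1$, then the coefficient of $Y^j$ in $G(Y)$ has absolute value $|x|^n$. The coefficient in $G(\beta+Y)$ differs from it by an $\FF_q$-linear combination of terms $x^k\epsilon^\ell$ with $\ell\ge1$ and $k+\ell\le n$, each of which has absolute value less than $|x|^n$. Hence
\[
\|G(\beta+Y)-G(Y)\|_z<\|G\|_z.
\]
It follows that $\|G(\beta+Y)\|_z=\|G\|_z$, and that $|G(\beta+z)|<\|G\|_z$ if and only if $|G(z)|<\|G\|_z$. Lemma~\ref{lem:Newton} now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
By Proposition~\ref{pro:main_tool}, it is enough to show that $\sigma$ fixes a nonzero root of $G$. Let $B$ be the set of nonzero roots $\beta$ of $G$ such that
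\[
\beta\sim x,\qquad\text{or}\qquad|\beta|<|x|\ \text{ and }\ \sigma(\beta)\sim\beta.
\]
Since $\sigma$ fixes $x$ and preserves the absolute value, every $\beta\in B$ satisfies $\sigma(\beta)\sim\beta$, and every root $\gamma$ of $G$ with $\gamma\sim\beta$ lies in $B$ as well. The set $B$ is finite, and it is nonempty by Lemma~\ref{lem:root_near_x}. Choose $\beta\in B$ for which
\[
r=|\sigma(\beta)-\beta|
\]
is minimal. We claim that $r=0$. Suppose not, so that $0<r<|\beta|\le|x|$.

Let $I$ be the additive group $\{z\in\Omega:|z|<r\}$. For a root $\alpha$ of $G$, consider the finite subset
\[
V(\alpha)=\{z+I:|z|\le r,\ G(\alpha+z)=0\}
\]
of $\Omega/I$, and put $V=V(0)$. Each $V(\alpha)$ contains the zero class, and for $|z|=r$ the class $z+I$ consists of the elements $\sim z$. Hence Lemma~\ref{lem:translation} gives $V(\beta)=V$, and also $V(\alpha)=V$ for every root $\alpha$ with $|\alpha|\le r$. For such $\alpha$, the definition shows that $V(\alpha)=V-\alpha$. Thus $V$ is closed under subtraction, so it is a finite group. It is stable under $\sigma$, and therefore $\sigma-1$ induces an endomorphism of $V$.

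This endomorphism is injective. Indeed, a nonzero element of its kernel would be represented by a root $\alpha$ of $G$ with $|\alpha|=r$ and $|\sigma(\alpha)-\alpha|<r$. Such a root lies in $B$, contrary to the minimality of $r$.

So the endomorphism is surjective. Since $\sigma(\beta)$ is a root of $G$, the class of $\sigma(\beta)-\beta$ belongs to $V(\beta)=V$. Hence there is an element $z$ with $|z|\le r$ and $G(\beta+z)=0$ such that
\[
\sigma(z)-z\equiv\sigma(\beta)-\beta\pmod I.
\]
The root $\gamma=\beta+z$ satisfies $\gamma\sim\beta$, so $\gamma\in B$. As the characteristic is two, the congruence says that $|\sigma(\gamma)-\gamma|<r$, again contrary to the minimality of $r$. Therefore $r=0$, and $\beta$ is a nonzero root of $G$ fixed by $\sigma$.
\end{proof}

\end{document}
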